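\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}

\begin{document}

\title{A short proof of the Marstrand theorem for sets of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11B05, 11B13, 28A80}

\begin{abstract}
Lima and Moreira showed that if $E,F\subset\Z$ are regular and compatible, with counting dimensions adding up to $s$, then for almost every $\la$ the set $E+\lfloor\la F\rfloor$ has counting dimension at least $\min\{1,s\}$, and has positive upper Banach density if $s>1$. We give a self-contained proof of about one page. The choice of a finite subset of $E\times F$ that maximizes one ratio replaces the construction of regular subsets, the decomposition into scales, and the division into the cases $s<1$, $s=1$, $s>1$. The same argument handles any number of summands, without induction.
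\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the projection theorem that Lima and Moreira \cite{LM} established for sets of integers.

By a theorem of Marstrand \cite{Ma}, almost every orthogonal projection of a planar Borel set of Hausdorff dimension $s$ has dimension $\min\{1,s\}$, and has positive length when $s>1$. For a product set, projecting amounts to forming the sums $x+\la y$. The corresponding object for $E,F\subset\Z$ is
$$E+\lfloor\la F\rfloor=\{a+\lfloor\la b\rfloor:a\in E,\ b\in F\}.$$
Length and dimension are replaced by the {\it upper Banach density} and the {\it counting dimension}, which are the following limits over intervals $I\subset\Z$:
$$d^*(E)=\limsup_{|I|\to\infty}\frac{|E\cap I|}{|I|}\,,\qquad
D(E)=\limsup_{|I|\to\infty}\frac{\log|E\cap I|}{\log|I|}\,.$$

The three theorems below are those of \cite{LM}, with the same numbering. The most concrete one is about values of polynomials.

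\begin{theorem}\label{thm poly}
For $0\le i\le k$, suppose that $E_i=p_i(\Z)$, where $p_i\in\Z[x]$ has degree $d_i\ge1$. Put $s=\sum_i1/d_i$. For almost every $\la\in\R^k$, the set
$$E_0+\lfloor\la_1E_1\rfloor+\cdots+\lfloor\la_kE_k\rfloor$$
has counting dimension at least $\min\{1,s\}$, and its upper Banach density is positive in case $s>1$.
\end{theorem}

The main theorem concerns two sets with no arithmetic structure.

\begin{theorem}\label{thm main}
Suppose that $E,F\subset\Z$ are regular and compatible, and put $s=D(E)+D(F)$. For almost every $\la\in\R$ we have
$$D(E+\lfloor\la F\rfloor)\ge\min\{1,s\},$$
and also $d^*(E+\lfloor\la F\rfloor)>0$ in case $s>1$.
\end{theorem}

Informally, $E$ is regular if $|E\cap I|=O(|I|^{D(E)})$ and this order is attained at arbitrarily large scales. Two such sets are compatible if they attain it at common scales, and a set is universal if it does so at every scale. See \S\ref{sub regular} for the precise meaning. Universal sets allow more summands.

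\begin{theorem}\label{thm universal}
The conclusion of Theorem \ref{thm poly} holds for any universal sets $E_0,\ldots,E_k\subset\Z$, with $s=\sum_iD(E_i)$.
\end{theorem}

The proof of Theorem \ref{thm main} in \cite{LM} counts pairs of points of $E\times F$ that give the same sum. It sorts the pairs into geometric scales and bounds each scale by regularity. The outcome depends on the sign of $s-1$, so $s<1$ and $s>1$ are treated in turn. The case $s=1$ requires a regular subset of $E$ that has slightly smaller dimension and is still compatible with $F$. Regular subsets come from \cite[Proposition 4.2]{LM}, an inductive construction that thins out finite pieces of a set and glues infinitely many of them together. It is used again at each step of the induction for Theorem \ref{thm universal}. Glasscock \cite[Theorem C]{Gl} later generalized Theorem \ref{thm main} to arbitrary subsets of $\R^d$, after extending this construction to higher dimensions \cite[\S2.3]{Gl}. Related discrete arguments appear in \cite{LM2,FO,GMR}.

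Our observation is that no regular set is needed, either as a hypothesis or as an auxiliary object. Fix $0<t<u<s$ with $t\le1$. Inside a large finite piece of $E\times F$, take a subset $P$ that maximizes $|P|/\ell(P)^u$, where $\ell(P)$ is the side of the smallest square containing $P$. Maximality bounds from below the distance from a point of $P$ to its $i$-th nearest neighbour. One Riemann sum then shows that a typical projection of $P$ has at least a constant times $\ell(P)^t$ points. The computation does not depend on the sign of $s-1$, and the statement on density is its instance $t=1$.

The individual tools are known. Transversality and the count of coincident pairs are a discrete form of Kaufman's energy argument \cite{Ka}, and we keep them from \cite{LM}. Fatou's lemma is used as in \cite[Chapter 9]{Mat}. Passing to a region of maximal density is familiar from Wolff's two-ends reduction \cite{Wo} and from Furstenberg's microsets \cite{Fu}, and it is one of the steps in the constructions of regular subsets in \cite{LM,Gl}. What we add is that this step alone, applied to the product with an exponent below $s$, is enough.

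Definitions are recalled in \S\ref{sec prelim}. The three theorems are proved in \S\ref{sec proofs}, where no result from the works above is used. In \S\ref{sec remarks} we record some by-products.

\section{Preliminaries}\label{sec prelim}

\subsection{General notation}

We write $|X|$ for the number of elements of $X$ and $\lfloor x\rfloor$ for the largest integer not exceeding $x$. ``Almost every'' refers to Lebesgue measure. For nonnegative sequences, $f_n\lesssim g_n$ means that $f_n\le Cg_n$ with $C$ independent of $n$, and $f_n\sim g_n$ means that $f_n\lesssim g_n\lesssim f_n$.

An {\it interval of length $N$} is a set of $N$ consecutive integers. A {\it cube of side $N$} in $\Z^d$ (a {\it square}, if $d=2$) is a product of $d$ such intervals. If $P\subset\Z^d$ is finite and nonempty, $\ell(P)$ is the least side of a cube containing $P$, so $|P|\le\ell(P)^d$. The maximum norm is denoted by $\|\cdot\|$.

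\subsection{Counting dimension}

\begin{definition}
For $t\ge0$ and $S\subset\Z$, the {\it counting $t$-measure} is
$$H_t(S)=\limsup_{|I|\to\infty}\frac{|S\cap I|}{|I|^t}\,.$$
\end{definition}

Thus $H_1=d^*$. Taking logarithms shows that $H_t(S)>0$ implies $D(S)\ge t$.

\subsection{Regularity and compatibility}\label{sub regular}

\begin{definition}\label{def compatible}
A set $E\subset\Z$ is {\it regular} if $0<H_{D(E)}(E)<\infty$. Regular sets $E,F$ are {\it compatible} if some intervals $I_n,J_n$, whose lengths increase to infinity, satisfy
$$|I_n|\sim|J_n|,\qquad|E\cap I_n|\gtrsim|I_n|^{D(E)},\qquad|F\cap J_n|\gtrsim|J_n|^{D(F)}.$$
A regular set $E$ is {\it universal} if some intervals $I_n$ satisfy $|I_n|\sim n$ and $|E\cap I_n|\gtrsim n^{D(E)}$.
\end{definition}

\section{Proofs}\label{sec proofs}

Let $L\ge1$ be an integer, and let $\mu$ be Lebesgue measure on $[-L,L]$, normalized to have mass one. Since $L$ is arbitrary, it suffices to obtain the conclusions for $\mu$-almost every $\la$. Put $\pi_\la(a,b)=a+\lfloor\la b\rfloor$, so that $E+\lfloor\la F\rfloor=\pi_\la(E\times F)$. If $z,z'\in\Z^2$ and $z-z'=(v_0,v_1)$, then
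\begin{equation}\label{eq floor}
\big|\pi_\la(z)-\pi_\la(z')-(v_0+\la v_1)\big|<1.
\end{equation}
We begin with the usual transversality bound.

\begin{lemma}\label{lemma pair}
For all $z,z'\in\Z^2$,
$$\mu\{\la:\pi_\la(z)=\pi_\la(z')\}\le\frac{3}{1+2\|z-z'\|}\,.$$
\end{lemma}

\begin{proof}
We may assume that $v=z-z'\ne0$ and that the images agree for some $\la\in[-L,L]$. By (\ref{eq floor}), every such $\la$ satisfies $|v_0+\la v_1|<1$. As $v_0$ and $Lv_1$ are integers, this gives $|v_0|\le L|v_1|$, hence $1\le\|v\|\le L|v_1|$. It also confines $\la$ to a segment of length $2/|v_1|$. So the measure is at most $1/(L|v_1|)\le1/\|v\|\le3/(1+2\|v\|)$.
\end{proof}

The next lemma makes no assumption on how the set $Y$ is distributed.

\begin{lemma}\label{lemma max}
Let $0<t\le1$ and $u>t$. Let $Y\subset\Z^2$ be finite and nonempty, and let $P$ maximize $|P|/\ell(P)^u$ among the nonempty subsets of $Y$. Then
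$$\int\frac{\ell(P)^t}{|\pi_\la(P)|}\,d\mu(\la)\le\frac{3u}{u-t}\,.$$
\end{lemma}

\begin{proof}
Write $M=|P|$ and $N=\ell(P)$. The Cauchy--Schwarz inequality, applied to the sizes of the fibers of $\pi_\la$ in $P$, gives
$$M^2\le|\pi_\la(P)|\cdot\big|\{(z,z')\in P^2:\pi_\la(z)=\pi_\la(z')\}\big|.$$
Hence, by Lemma \ref{lemma pair},
\begin{equation}\label{eq pairs}
\int\frac{d\mu(\la)}{|\pi_\la(P)|}\le\frac{3}{M^2}\sum_{z\in P}\sum_{z'\in P}\frac1{1+2\|z-z'\|}\,.
\end{equation}

Fix $z\in P$. List the points of $P$ as $z_1,\ldots,z_M$ in order of nondecreasing distance from $z$, and put $r_i=1+2\|z-z_i\|$. The points $z_1,\ldots,z_i$ lie in a square of side $r_i$, so maximality gives $i/r_i^u\le M/N^u$. In other words,
$$r_i\ge N\,(i/M)^{1/u}.$$
Since $r_i\ge1$ and $t\le1$, it follows that
$$\frac1M\sum_{i=1}^M\frac1{r_i}\le\frac1M\sum_{i=1}^M\frac1{r_i^t}
\le\frac{N^{-t}}{M}\sum_{i=1}^M\Big(\frac iM\Big)^{-t/u}
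\le N^{-t}\int_0^1x^{-t/u}\,dx=\frac{uN^{-t}}{u-t}\,.$$
Substituting this in (\ref{eq pairs}) for each $z$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm main}}\label{sub main}

If $s=0$ there is nothing to prove, because $E$ and $F$ are nonempty. Otherwise, it is enough to show that for each fixed $t\in(0,1]$ with $t<s$,
\begin{equation}\label{eq goal}
H_t(E+\lfloor\la F\rfloor)>0\quad\text{for $\mu$-almost every }\la.
\end{equation}
Indeed, a sequence of values of $t$ increasing to $\min\{1,s\}$ gives the bound on the dimension, and if $s>1$ then $t=1$ gives positive density.

Choose $u\in(t,s)$. With $I_n,J_n$ as in Definition \ref{def compatible}, the sets $Y_n=(E\cap I_n)\times(F\cap J_n)$ satisfy $|Y_n|\gtrsim|I_n|^s$ and $\ell(Y_n)\lesssim|I_n|$. Therefore
\begin{equation}\label{eq large}
|Y_n|/\ell(Y_n)^u\longrightarrow\infty.
\end{equation}
Let $P_n\subset Y_n$ be a maximizer as in Lemma \ref{lemma max}, and let $N_n=\ell(P_n)$. Then $N_n\to\infty$, because $N_n^2\ge|P_n|/N_n^u\ge|Y_n|/\ell(Y_n)^u$. By Lemma \ref{lemma max} and Fatou's lemma,
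\begin{equation}\label{eq fatou}
\int\liminf_{n\to\infty}\frac{N_n^t}{|\pi_\la(P_n)|}\,d\mu(\la)\le\frac{3u}{u-t}\,.
\end{equation}
For $|\la|\le L$, (\ref{eq floor}) shows that $\pi_\la(P_n)$ lies in an interval of length $(L+1)N_n$. Hence
\begin{equation}\label{eq window}
H_t(E+\lfloor\la F\rfloor)\ge\frac1{(L+1)^t}\limsup_{n\to\infty}\frac{|\pi_\la(P_n)|}{N_n^t}\,.
\end{equation}
The right side is positive wherever the integrand in (\ref{eq fatou}) is finite, which is $\mu$-almost everywhere. This proves (\ref{eq goal}).\qed

\subsection{Proof of Theorems \ref{thm poly} and \ref{thm universal}}

We run the same argument in $\Z^{k+1}$. Let $\mu$ be normalized Lebesgue measure on $[-L,L]^k$, and let
$$\pi_\la(x_0,\ldots,x_k)=x_0+\lfloor\la_1x_1\rfloor+\cdots+\lfloor\la_kx_k\rfloor.$$
For $v=z-z'$, inequality (\ref{eq floor}) becomes
\begin{equation}\label{eq floor k}
\big|\pi_\la(z)-\pi_\la(z')-(v_0+\la_1v_1+\cdots+\la_kv_k)\big|<k.
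\end{equation}

Lemma \ref{lemma pair} holds with $6k^2$ in place of $3$. To see this, suppose that $v\ne0$ and that the images agree for some $\la\in[-L,L]^k$. Pick $j\ge1$ with $|v_j|$ largest. Then $v_j\ne0$, since otherwise the images would differ by $v_0\ne0$. By (\ref{eq floor k}) we have $|v_0|<k+kL|v_j|$, so $\|v\|\le2kL|v_j|$. Once the other coordinates of $\la$ are fixed, agreement confines $\la_j$ to a segment of length $2k/|v_j|$. By Fubini's theorem the measure in question is at most $k/(L|v_j|)\le2k^2/\|v\|$, as required.

Consequently Lemma \ref{lemma max} also holds with $6k^2$ in place of $3$, by the same proof. In \S\ref{sub main}, replace $N_n^2$ by $N_n^{k+1}$ and, in view of (\ref{eq floor k}), $L+1$ by $kL+1$. It remains to supply finite sets $Y_n\subset E_0\times\cdots\times E_k$ that satisfy (\ref{eq large}) for all $u\in(0,s)$. It suffices that $|Y_n|\gtrsim n^s$ and $\ell(Y_n)\lesssim n$.

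For Theorem \ref{thm universal}, take the product of the sets $E_i\cap I_n^i$, where the intervals $I_n^i$ witness the universality of $E_i$. For Theorem \ref{thm poly}, take the product of the sets
$$\{p_i(x):x\in\Z,\ 1\le x\le n^{1/d_i}\}.$$
The $i$-th of these has at least $\lfloor n^{1/d_i}\rfloor/d_i$ elements, all of absolute value $\lesssim n$.\qed

\section{Concluding remarks}\label{sec remarks}

The hypotheses of Theorem \ref{thm main} were used only to obtain (\ref{eq large}). Neither the upper bounds in the definition of regularity nor the product structure played a role, in agreement with \cite[Theorem C]{Gl}. Compatibility, on the other hand, cannot simply be omitted \cite[\S4.3]{LM}.

The constants implicit in Definition \ref{def compatible} disappear when we pass to a maximizer, so the proof gives a uniform bound. If $s>1$, combine (\ref{eq fatou}) and (\ref{eq window}) for $t=1$ and let $u$ tend to $s$. The result is
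$$\frac1{2L}\int_{-L}^L\frac{d\la}{d^*(E+\lfloor\la F\rfloor)}\le\frac{3(L+1)s}{s-1}\,.$$

For $0<s<1$, the argument in \cite{LM} yields slightly more than Theorem \ref{thm main} states, namely that $H_s(E+\lfloor\la F\rfloor)>0$ for almost every $\la$. This also follows from (\ref{eq pairs}), which is valid for every finite nonempty $P$, if we do use regularity. A square of side $r$ then contains $\lesssim r^s$ points of $E\times F$. So for $P=Y_n$ we have $r_i\gtrsim i^{1/s}$, and $\sum_i1/r_i$ is bounded independently of $n$ and $z$. Thus
$$\int\frac{d\mu(\la)}{|\pi_\la(Y_n)|}\lesssim\frac1{|Y_n|}\lesssim\ell(Y_n)^{-s},$$
and Fatou's lemma applies as in \S\ref{sub main}.

\end{document}
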